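\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\qn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{aim*}{Aim of this paper}
\newtheorem*{problem}{Problem}

\title[FK3 beyond dimension twenty]{Prime Fano varieties of K3 type beyond dimension twenty}
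\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Fano varieties of K3 type with Picard rank one in dimensions 22 and 24, whose whole cohomology is accounted for by one K3 surface, curves and Tate classes. They are zero loci of homogeneous vector bundles on $\SL_2$-quotients of Grassmannians. In Picard rank two we describe, in each even dimension $n\geq 6$, six families of index $n/2-1$ as zero loci in products of projective spaces.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The cohomology of a Fano variety can contain a Hodge structure that looks like the one of a K3 surface. The cubic fourfold and the hyperplane section of $\Gr(3,10)$ are the best known cases, and both give rise to locally complete families of irreducible holomorphic symplectic (IHS) manifolds, see \cite{BD,DV}. With this motivation, Fatighenti and Mongardi \cite{FM} began a systematic search for such \emph{Fano varieties of K3 type} (FK3). Their main theorem lists 23 families, which are zero loci of homogeneous vector bundles on Grassmannians or their products. These have dimension $4\leq n\leq 20$ and Picard rank at most three, and most entries of their table have index $n/2-1$.

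The definition in \cite{FM} asks that one cohomology group be of K3 type. We work with a stronger condition, which constrains all of them. Recall that the \emph{level} of a Hodge structure is the maximum of $|p-q|$ over its non-zero $(p,q)$ parts, and that a Fano variety is \emph{prime} if it has Picard rank one.

\begin{definition}\label{def}
A smooth complex Fano variety $X$ is a \emph{strict FK3} if
\begin{itemize}
\item every $H^j(X,\QQ)$ has level at most two;
\item $h^{p,p+2}(X)\leq 1$ for all $p$, with equality for at least one $p$.
\end{itemize}
If $h^{p,p+2}(X)=1$ we say that $X$ has a \emph{K3 structure} in degree $2p+2$.
\end{definition}

The list of FK3 has grown since \cite{FM}. Bernardara, Fatighenti and Manivel \cite{BFM} added the Peskine sixfold and related several of the known examples to each other. With Tanturri they found 64 families of fourfolds \cite{BFMT}. See \cite{F} for a survey. Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS} obtained Fano manifolds of every dimension divisible by four from involutions of IHS manifolds; beyond the cubic fourfold, these are not claimed to satisfy Definition \ref{def}.

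Products and projective bundles increase the dimension of a strict FK3, but also its Picard rank. Prime examples are much scarcer. As far as we know, the largest dimension in which a prime strict FK3 has been found is still 20, that of the Debarre--Voisin hypersurface \cite{DV}.

\begin{aim*} Go past dimension 20
\begin{enumerate}
\item with prime strict FK3;
\item with strict FK3 that have the index, and the kind of ambient space, found in \cite{FM}.
\end{enumerate}
\end{aim*}

\subsection{Two kinds of examples}
The prime examples are of \emph{Kronecker type} (\textbf{K}). They lie in the moduli space $N_m$ of $3\times 2$ matrices of linear forms in $m$ variables, which is the GIT quotient of $\Gr(3,2m)$ by $\SL_2$. The space $N_4$ was studied by Ellingsrud, Piene and Str\o mme \cite{EPS}. Mukai \cite{M16} and Meng \cite{Meng} used zero loci in these spaces as models of K3 surfaces. In our case the K3 surface is attached to the equations of the Fano variety, and it appears when we compare the stable and unstable solutions.

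The examples of \emph{Cayley type} (\textbf{C}) have Picard rank two. They are instances of the Fano hosts of Kiem, Kim, Lee and Lee \cite{KKLL}. Our contribution here is only to single out the strict ones of index $n/2-1$ and to write them as zero loci. Both kinds are collected in Table \ref{table}.

\subsection{Results and structure}
The main result is the following.

\begin{thm}\label{main}
There are two families of prime strict FK3 of dimension greater than 20. They are zero loci of homogeneous vector bundles on $N_6$ and $N_8$ respectively.
\begin{itemize}
\item[(K1)] The first has dimension 22, index 5 and five K3 structures. Each of $H^{18}$, $H^{20}$, $H^{22}$, $H^{24}$, $H^{26}$ is the direct sum of Tate classes and a Tate twist of $H^2(S,\QQ)$, where $S$ is a general K3 surface of genus 8. The rest of the cohomology is of Tate type.
\item[(K2)] The second has dimension 24, index 4 and one K3 structure. The transcendental part of $H^{24}$ is a Tate twist of that of a smooth quartic surface. All other cohomology groups have level at most one.
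\end{itemize}
\end{thm}

Hodge numbers are given in Corollaries \ref{hodge1} and \ref{hodge2}. In Picard rank two the dimension is unbounded, already within the class of zero loci considered in \cite{FM}.

\begin{thm}\label{series}
For every even $n\geq 6$ there are six distinct families of strict FK3 of dimension $n$, Picard rank 2 and index $n/2-1$. They are zero loci of general sections of globally generated homogeneous bundles on a product of two projective spaces, and each has exactly one K3 structure.
\end{thm}

Our prime examples are sporadic. We have not been able to extend them to an infinite series, and we leave the following question open.

\begin{problem} Is the dimension of prime strict FK3 bounded?
\end{problem}

\textbf{Section 2} introduces the spaces $N_m$ and the tools that compute the cohomology and the Picard group of their zero loci. \textbf{Section 3} treats the examples in turn and proves both theorems. No computer calculation is needed. The \textbf{Appendix} describes a series of prime Fano varieties of Calabi--Yau type which contains K1.

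\section{The search for examples}

\textbf{Notation.} We work over $\C$, and cohomology has rational coefficients. Grassmannians and projective bundles parametrise subspaces. We write $\iota_X$ and $\rho_X$ for the index and the Picard rank of $X$, and $X_{\mathcal G}\subset Y$ for a zero locus of the bundle $\mathcal G$. The bundles in the table are defined in \eqref{bundles} and \eqref{cayleybundle}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llllll@{}}\toprule
no. & $X\subset Y$ & $\dim X$ & $\iota_X$ & $\rho_X$ & Comments\\ \midrule
K1 & $X_{\mF}\subset N_6$ & 22 & 5 & 1 & $5\times$ K3 of genus 8\\
K2 & $X_{\mS\oplus\mE^{\oplus 2}}\subset N_8$ & 24 & 4 & 1 & $1\times$ K3 of genus 3\\
C1--C6 & $X_{\mathcal G}\subset\PP(W)\times\PP(W')$ & $2r\geq 6$ & $r-1$ & 2 & $1\times$ K3 of genus 3, 4 or 5\\
\bottomrule
\end{tabular}
\medskip
\caption{Strict FK3 and their invariants}\label{table}
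\end{table}

\subsection{Where do we look?}
Fix vector spaces $A,B,V$ of dimensions $2$, $3$ and $m\geq 5$, and bases of $A$ and $B$. An element $x$ of $R=A\otimes B\otimes V$ is a $3\times 2$ matrix with entries in $V$. We write $u=(u_1,u_2,u_3)$ and $v=(v_1,v_2,v_3)$ for its columns. The group
\[G=(\GL(A)\times \GL(B))/\{(t,t^{-1}):t\in\C^*\}\]
acts on $R$. A matrix is \emph{stable} if none of its $G$-translates has a zero row, or a column with two zero entries. These two conditions define loci of codimension at least $2m-2$ and $2m-3$ in $R$.

We use the following facts, see \cite{King}, or \cite[\S 2.1]{Meng} for this case. The stable locus $R^s$ is a principal $G$-bundle over a smooth projective variety $N_m$ of dimension $6m-12$. Each representation of $G$ gives a vector bundle on $N_m$, which we call \emph{homogeneous}. Equivariant maps from $R$ to the representation give sections. The character group of $G$ is generated by $H=(\det A)^{3}\otimes(\det B)^{2}$, the line bundle $H$ is ample, and $-K_{N_m}=mH$. We need the three bundles
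\begin{equation}\label{bundles}
\mF=A\otimes\det A\otimes\det B,\qquad \mE=\det A\otimes{\textstyle\bigwedge^2}B,\qquad \mS=\det A\otimes\Sym^2B.
\end{equation}
Their ranks are $2,3,6$ and their first Chern classes are $H,H,2H$.

\subsection{Tools and tricks}
We compute cohomology by cutting and pasting. For a variety $T$, let
\[[T]=\sum_i(-1)^i[\mathrm{gr}^WH^i_c(T)]\]
be its class in the Grothendieck ring $K$ of polarisable rational Hodge structures. This class is additive on stratifications, invariant under bijective morphisms, and multiplicative on Zariski locally trivial fibrations. Put $\LL=[\mathbb A^1]$ and $\qn{k}=[\PP^{k-1}]=1+\LL+\dots+\LL^{k-1}$. Note that
\[[\GL_3]=(\LL^3-1)(\LL^3-\LL)(\LL^3-\LL^2).\]
Elements of $\Z[\LL^{\pm1}]$ are called \emph{Tate}, and $\equiv$ denotes equality modulo Tate classes.

By semisimplicity $K$ is a free $\Z[\LL^{\pm1}]$-module, with basis the simple Hodge structures up to Tate twist. Hence non-zero polynomials in $\LL$ can be cancelled from equalities and from congruences. If $X$ is smooth and projective, the weight $j$ part of $[X]$ determines the rational Hodge structure $H^j(X)$.

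\subsubsection{Bilinear equations}
The first tool is a double count, of the kind used by Borisov \cite{Bo} for Pfaffians and Grassmannians.

\begin{lemma}\label{dual}
Let $(\Omega_p)_{p\in P}$ be a family of skew forms on a vector space $W$, depending linearly on $p$ in a vector space $P$. Put
\[Z=\{(u,v)\in W^2:\Omega_p(u,v)=0\text{ for all }p\},\qquad J=\{(p,u):u\in\ker\Omega_p\}.\]
Then $[Z]=\LL^{\dim W-\dim P}[J]$.
\end{lemma}
\begin{proof}
Stratify $u\in W$ by the rank $k$ of the pairing $(p,v)\mapsto\Omega_p(u,v)$. Over each stratum, $Z$ and $J$ are vector bundles of ranks $\dim W-k$ and $\dim P-k$.
\end{proof}

\subsubsection{Removing the unstable matrices}
Let $Z\subset R$ be closed and $G$-invariant. Put $Z^s=Z\cap R^s$ and $X=Z^s/G$. Let $Y\subset\Gr(3,V\oplus V)$ be the set of row spaces of those matrices in $Z$ whose rows are independent. For $i=0,1$, let $Y_i$ be the set of $U\in Y$ on which the first projection $V\oplus V\to V$ has rank $i$. A point of $Y_1$ has a basis
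\begin{equation}\label{normal}
(a,w),\quad(0,v_2),\quad(0,v_3),\qquad a\neq0 .
\end{equation}
It is determined by the line $\C a$, the plane $\Pi=\C v_2+\C v_3$, and the linear map $\C a\to V/\Pi$ sending $a$ to $w$. The next lemma is an elementary case of Kirwan's stratification \cite{Kir}. It does not require $Z$ to be smooth.

\begin{lemma}\label{unstable}
We have $\LL(\LL^2-1)[X]=[Y]-\qn2\big([Y_0]+[Y_1]\big)$.
\end{lemma}
\begin{proof}
A matrix with row space $U\in Y$ is unstable if and only if some $[\alpha]\in\PP(A^\vee)$ induces a map $U\to V$ of rank at most one. There is at most one such $[\alpha]$, since two of them would force $\dim U\leq2$. The pairs $([\alpha],U)$ form a Zariski locally trivial fibration over $\PP^1$ with fibre $Y_0\sqcup Y_1$. So the right hand side is the class of $Z^s/\GL_3$.

The group $G$ is an extension of $\C^*$ by $\SL_2\times\SL_3$. Its principal bundles are therefore Zariski locally trivial, and $[Z^s]=[G][X]=\LL(\LL^2-1)[\GL_3][X]$. Now cancel $[\GL_3]$.
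\end{proof}

\subsubsection{The Picard group}
\begin{lemma}\label{picard}
Let $E$ be a representation of $G$ of dimension $r$. Let $s:R\to E$ be an equivariant map given by homogeneous polynomials of positive degree, and put $Z=s^{-1}(0)$. Assume that $s$ is a submersion along $Z^s$ and that
\[\dim(Z\smallsetminus Z^s)\leq 6m-r-4.\]
Then $X=Z^s/G$ is non-empty, smooth and irreducible of dimension $6m-12-r$. Moreover $\Pic X=\Z H$ and $-K_X=mH-c_1(E)$.
\end{lemma}
\begin{proof}
Each component of the cone $Z$ has dimension at least $6m-r$, so it meets $R^s$. Thus $Z$ is a complete intersection which is smooth in codimension three. It is normal and connected, hence irreducible. By Grothendieck's theorem \cite[XI, 3.14]{SGA}, a complete intersection local ring which is regular in codimension three is factorial. The class group of a normal cone is that of its local ring at the vertex, so $Z$ has trivial class group.

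It follows that $\Pic Z^s=0$. Also, invertible functions on $Z^s$ extend to the cone $Z$ and so are constant. Hence $\Pic X=\Pic^G Z^s$ is the character group of $G$. The last formula is adjunction.
\end{proof}

\section{Case-by-case analysis}

\subsection{K1: five K3 structures on a 22-fold}
We keep $m\geq5$ arbitrary for now. Let $\Lambda$ be the kernel of the wedge product $\bigwedge^2V^\vee\otimes V^\vee\to\bigwedge^3V^\vee$. Equivalently, $\Lambda$ is the annihilator of $\bigwedge^3V\subset\bigwedge^2V\otimes V$. For $\sigma\in\Lambda$ put
\[f(u,v)=\sigma(u_1\wedge u_2,v_3)+\sigma(u_2\wedge u_3,v_1)+\sigma(u_3\wedge u_1,v_2).\]
This polynomial is trilinear and alternating in the rows. It has bidegree $(2,1)$ in the columns, and it is unchanged by $v\mapsto v+tu$ because $f(u,u)=0$. So it is a highest weight vector for $\GL(A)$, and it generates a two-dimensional representation with basis $f(u,v),f(v,u)$. These two cubics define a section of $\mF$. Let $Z\subset R$ and $X\subset N_m$ be the corresponding zero loci. The tensor $\sigma$ also defines the linear section
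\[C=\{\Pi\in\Gr(2,V):\sigma({\textstyle\bigwedge^2}\Pi,V)=0\}.\]

\begin{lemma}\label{gen1}
For general $\sigma\in\Lambda$ the following hold.
\begin{enumerate}
\item $C$ is smooth of dimension $m-4$, with trivial canonical bundle.
\item No three-dimensional subspace $V_3\subset V$ satisfies $\sigma(\bigwedge^2V_3,V)=0$.
\item $X$ is a smooth prime Fano variety of dimension $6m-14$ and index $m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every subspace $V'\subset V$ we have
\begin{equation}\label{inter}
({\textstyle\bigwedge^2}V'\otimes V)\cap{\textstyle\bigwedge^3}V={\textstyle\bigwedge^3}V'.
\end{equation}
For $\dim V'=2$ this says that $\Lambda$ generates the bundle $V^\vee\otimes\of(1)$ on $\Gr(2,V)$. Then (1) follows from Bertini's theorem and adjunction. For $\dim V'=3$ it says that the vanishing in (2) imposes $3m-1$ conditions on $\sigma$. As $3m-1>\dim\Gr(3,V)$, this proves (2).

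Next we show that $\Lambda$ generates $\mF$. The group $\GL(A)$ is transitive on the non-zero linear combinations of the two cubics. So it suffices to see that at a stable matrix $f(u,v)$ does not vanish for all $\sigma$. In other words, we must check that
\[\tau=(u_1\wedge u_2)\otimes v_3+(u_2\wedge u_3)\otimes v_1+(u_3\wedge u_1)\otimes v_2\]
is not in $\bigwedge^3V$. Suppose that it is. By stability the span $V'$ of the $u_i$ has dimension two or three. In the first case we may assume $u_3=0$, and \eqref{inter} gives $v_3=0$. In the second case \eqref{inter} gives $v=tu$ for some $t\in\C$. Both contradict stability.

Hence the general section is transverse. The unstable locus has codimension at least $2m-3\geq6$ in $R$, and Lemma \ref{picard} gives (3).
\end{proof}

\begin{proposition}\label{class1}
For general $\sigma\in\Lambda$ we have
\[[X]=P_m(\LL)+\LL^{2m-4}\qn{m-1}[C],\]
where the Tate class $P_m(\LL)$ is determined by
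\begin{align*}
\LL(\LL^2-1)P_m(\LL)={}&[\Gr(3,2m)]-\LL^{3m-5}\sum_{i=1}^{m-1}\LL^i\qn{2i}\\
&-\qn2\Big([\Gr(3,m)]+\LL^{m-2}\qn{m-1}[\Gr(2,m)]\Big).
\end{align*}
\end{proposition}
\begin{proof}
Let $D$ be the set of $u\in V^3$ for which the linear form $f(u,\cdot)$ is zero. This means that $\sigma(u_i\wedge u_j,V)=0$ for all $i,j$. Stratifying by the span of the $u_i$ and using Lemma \ref{gen1}(2), we get
\[[D]=1+(\LL^3-1)\qn m+(\LL^3-1)(\LL^3-\LL)[C].\]
Projecting to $u$ shows that the hypersurface $\{f(u,v)=0\}$ has class $\LL^{6m-1}+\LL^{3m-1}(\LL-1)[D]$.

Let $I\subset R\times\PP^1$ be the total space of the pencil spanned by the two cubics. The projection to $R$ gives $[I]=\LL^{6m}+\LL[Z]$. By $\GL(A)$-equivariance, the projection to $\PP^1$ is Zariski locally trivial with fibre the hypersurface above. Comparing the two counts yields
\[[R]-[Z]=\LL^{3m-2}(\LL^2-1)\big(\LL^{3m}-[D]\big).\]
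Every matrix with dependent rows lies in $Z$, so the left hand side is $[\GL_3]([\Gr(3,2m)]-[Y])$. Therefore
\[[Y]=[\Gr(3,2m)]-\LL^{3m-5}\sum_{i=1}^{m-1}\LL^i\qn{2i}+\LL^{3m-4}\qn2[C].\]

Clearly $Y_0=\Gr(3,V)$. On a matrix of the form \eqref{normal} the first cubic vanishes and the second equals $\sigma(v_2\wedge v_3,a)$. So $Y_1$ is a vector bundle of rank $m-2$ over a divisor of bidegree $(1,1)$ in $\Gr(2,V)\times\PP(V)$. This divisor has fibre $\PP^{m-1}$ over $C$ and $\PP^{m-2}$ over the rest of $\Gr(2,V)$. Hence
\[[Y_1]=\LL^{m-2}\big(\qn{m-1}[\Gr(2,m)]+\LL^{m-1}[C]\big).\]
We conclude by Lemma \ref{unstable}, since $\qn2(\LL^{3m-4}-\LL^{2m-3})=\LL(\LL^2-1)\,\LL^{2m-4}\qn{m-1}$.
\end{proof}

Now let $m=6$. Then $C$ is a K3 surface of genus 8, and the divisor in the last step has the form of example M7 of \cite{FM}. The coefficients of $P_6$ in degrees $0,\dots,11$ are
\[1,\ 1,\ 3,\ 4,\ 7,\ 9,\ 14,\ 17,\ 23,\ 26,\ 30,\ 30,\]
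and the remaining ones are symmetric about degree 11.

\begin{corollary}\label{hodge1}
For $m=6$, $X$ is a prime strict FK3 of dimension 22 and index 5. Its only non-zero Hodge numbers $h^{p,q}$ with $p<q$ are
\[h^{8,10}=h^{9,11}=h^{10,12}=h^{11,13}=h^{12,14}=1.\]
The numbers $h^{p,p}=h^{22-p,22-p}$ are
\[\begin{array}{c|cccccccccccc}
p&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
h^{p,p}&1&1&3&4&7&9&14&17&24&47&52&52
\end{array}\]
\end{corollary}

To finish the proof of Theorem \ref{main} for K1, we check that the condition $\sigma\in\Lambda$ does not make the surface special.

\begin{lemma}
For $m=6$ and general $\sigma\in\Lambda$, the surface $C$ is a general K3 surface of genus 8.
\end{lemma}
\begin{proof}
By \cite{M88}, the general K3 surface of genus 8 is cut out of $\Gr(2,V)$ by a general six-dimensional subspace $L\subset\bigwedge^2V^\vee$. So we need to show that the rational map $\Lambda\dashrightarrow\Gr(6,15)$ which sends $\sigma$ to the image of $\sigma:V\to\bigwedge^2V^\vee$ is dominant. The source has dimension 70 and the target has dimension 54. The fibre over $L$ is open in the kernel of $L\otimes V^\vee\to\bigwedge^3V^\vee$. It suffices to find a non-empty fibre of dimension 16.

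Write $V=V'\oplus V''$ with both summands of dimension three, and take $L=\bigwedge^2V'^\vee\oplus\bigwedge^2V''^\vee$. Then $L\otimes V^\vee\to\bigwedge^3V^\vee$ is onto, so its kernel has dimension $36-20=16$. A volume form identifies $\bigwedge^2V'^\vee\otimes V'^\vee$ with $3\times3$ matrices, and the wedge product with the trace. The same holds for $V''$. So any pair of invertible traceless matrices gives a point of the fibre.
\end{proof}

\subsection{K2: a quartic surface from a 24-fold}
Let $V=\C^8$. Fix an invertible skew matrix $\omega$ and two general symmetric matrices $Q_1,Q_2$, which we also view as bilinear forms. The equations
\begin{equation}\label{eqK2}
\omega(u_i,v_j)+\omega(u_j,v_i)=0,\qquad Q_l(u_i,v_j)-Q_l(u_j,v_i)=0\quad(l=1,2)
\end{equation}
define a section of $\mS\oplus\mE^{\oplus2}$. Let $Z\subset R$ and $X\subset N_8$ be the zero loci.

For $t\in\C^2$ put $Q_t=t_1Q_1+t_2Q_2$ and $\xi_t=\omega^{-1}Q_t$. For $z\in\C$ and a symmetric $2\times2$ matrix $g$, consider the skew matrix
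\[M(z,g)=z\omega+\sum_{i,j}g_{ij}\,Q_i\omega^{-1}Q_j .\]
The cohomology of $X$ will be expressed through the plane octic and the quartic surface
\[\Gamma=\{\det(z\omega+Q_t)=0\}\subset\PP^2,\qquad \Sigma=\{\Pf M(z,g)=0\}\subset\PP^3 .\]

\begin{lemma}\label{gen2}
For general $Q_1,Q_2$ the following hold.
\begin{enumerate}
\item $z\omega+Q_t$ has corank at most one for $(z,t)\neq0$, and the $\xi_t$ have no common eigenvector.
\item $\Gamma$ is smooth.
\item $\Sigma$ is smooth, and $M(z,g)$ has corank two at each of its points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For fixed $(z:t)\in\PP^2$ and $\Pi\in\Gr(2,8)$, the condition $(z\omega+Q_t)\Pi=0$ is either impossible or of codimension 15. There are only $2+12$ parameters. Similarly, a fixed point of $\PP^7$ is a common eigenvector in codimension 14. From now on $(Q_1,Q_2)$ varies in the open set where (1) holds.

(2) At a point of $\Gamma$ we have $t\neq0$. Let $a$ and $b$ span the right and left kernels of $z\omega+Q_t$. When $Q_t$ moves in a symmetric direction $\delta$, the derivative of the determinant is a non-zero multiple of $b^T\delta a$. This is not identically zero. So the universal curve is smooth, and generic smoothness applies.

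(3) The matrix $M(z,0)$ is invertible for $z\neq0$. We claim that for fixed $(z,g)$ with $g\neq0$, the map $(Q_1,Q_2)\mapsto M(z,g)$ is a submersion to the space of skew matrices. After a change of basis in the pencil, $g$ is diagonal with $g_{11}=1$. Put $\xi=\omega^{-1}Q_1$. The derivative with respect to $Q_1$ is $\delta\mapsto\delta\xi-\xi^T\delta$. By (1), $\xi$ has one Jordan block for each eigenvalue. Since $\xi$ is similar to $\xi^T$, the matrices $\delta$ with $\delta\xi=\xi^T\delta$ form a space of dimension 8. Thus the derivative has rank at least $36-8=28$, which proves the claim.

By generic smoothness, the map $(z,g)\mapsto M(z,g)$ is transverse to the rank strata on $\C^4\smallsetminus0$ for general $Q_1,Q_2$. The Pfaffian hypersurface is smooth along the stratum of corank two, and corank at least four occurs in codimension six. This gives (3).
\end{proof}

By transposition, $\det(z\omega+Q_t)$ is even in $z$. The involution $z\mapsto-z$ has eight fixed points on the genus 21 curve $\Gamma$, so the quotient has genus 9. The eigenspaces $H^1(\Gamma)^+$ and $H^1(\Gamma)^-$ therefore have $h^{1,0}=9$ and $12$. Put
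\[\gamma_\pm=-[H^1(\Gamma)^\pm],\qquad \eta=[H^2(\Sigma)],\qquad \Sigma_0=\Sigma\cap\{\det g=0\}.\]
Since $M(-z^2,tt^T)=\omega(\xi_t-z)(\xi_t+z)$, the map $(z:t)\mapsto(-z^2:tt^T)$ induces a bijection from the quotient curve to $\Sigma_0$. Hence
\begin{equation}\label{curves}
[\Gamma]\equiv\gamma_++\gamma_-,\qquad[\Sigma\smallsetminus\Sigma_0]\equiv\eta-\gamma_+ .
\end{equation}

\subsubsection{The unstable locus}
\begin{lemma}\label{Y1}
We have $Y_0=\Gr(3,8)$, $\dim Y_1=18$ and $[Y_1]\equiv\LL^9\qn5(\gamma_++\gamma_-)$.
\end{lemma}
\begin{proof}
The first statement is clear. For a matrix of the form \eqref{normal}, the equations say that $\omega(a,w)=0$ and that $\Pi$ is contained in the common kernel $V_a$ of the linear forms $\omega a,Q_1a,Q_2a$. So $Y_1$ is a vector bundle of rank five over $\{([a],\Pi):\Pi\subset V_a\}$.

By Lemma \ref{gen2}(1), $V_a$ has dimension five or six. The dimension is six exactly when $a$ spans the kernel of $z\omega+Q_t$ for a point $(z:t)\in\Gamma$, and this point is then unique. Thus
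\[[Y_1]=\LL^5\Big(\qn8[\Gr(2,5)]+\big([\Gr(2,6)]-[\Gr(2,5)]\big)[\Gamma]\Big),\]
and $[\Gr(2,6)]-[\Gr(2,5)]=\LL^4\qn5$. The two strata of $Y_1$ have dimensions 18 and 14.
\end{proof}

\begin{proposition}\label{fano2}
$X$ is a smooth prime Fano variety of dimension 24 and index 4.
\end{proposition}
\begin{proof}
The first six equations in \eqref{eqK2} say that the row space is isotropic for the non-degenerate quadratic form $(a,b)\mapsto\omega(a,b)$ on $V\oplus V$. They are transverse wherever the rows are independent. So their zero locus in $N_8$ is smooth of codimension six.

The other equations pair $Q_1$ and $Q_2$ with the three minors $u_iv_j-u_jv_i\in\Sym^2V$. The minors of a stable matrix are linearly independent. Indeed, otherwise we would have $u_1v_2=u_2v_1$ after row operations. By unique factorisation, either the rows or the columns of this $2\times2$ block would be dependent, contradicting stability. So $\Sym^2V^\vee$ generates $\mE$, and by Bertini's theorem the whole section is transverse.

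To apply Lemma \ref{picard} we need $\dim(Z\smallsetminus Z^s)\leq32$. Pairs of independent vectors spanning an isotropic plane in $V\oplus V$ depend on 29 parameters. So the matrices of row rank two in $Z$ depend on at most $29+2=31$ parameters. Those of row rank at most one depend on at most 18. The unstable matrices of row rank three depend on at most $9+1+\dim(Y_0\sqcup Y_1)=28$ parameters, by Lemma \ref{Y1}. We conclude that $\dim X=36-12$, $\Pic X=\Z H$ and $-K_X=(8-2-1-1)H$.
\end{proof}

\subsubsection{The class of $X$}
Here is the result of the computation.

\begin{proposition}\label{class2}
$[X]\equiv\LL^{11}\eta+\LL^8\qn4(1+\LL^2+\LL^4)\gamma_++\LL^9\qn4(1+\LL^2)\gamma_-$.
\end{proposition}

For $k=2,3$ let $Z_k$ be the set of $k\times2$ matrices satisfying \eqref{eqK2}, so that $Z_3=Z$. A linear combination of the equations has the form $u^T\Omega v$, where
\[\Omega=S\otimes\omega+P_1\otimes Q_1+P_2\otimes Q_2\]
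with $S$ symmetric and $P_1,P_2$ skew, all of size $k$. The matrix $\Omega$ is skew of size $8k$. Let $J_k$ be the set of $(S,P_1,P_2,u)$ with $\Omega u=0$. There are 5 equations for $k=2$ and 12 for $k=3$, so Lemma \ref{dual} gives
\begin{equation}\label{ZJ}
[Z_2]=\LL^{11}[J_2],\qquad[Z_3]=\LL^{12}[J_3].
\end{equation}

We compute $[J_k]$ by stratifying the space of $(S,P_1,P_2)$. A stratum $T$ on which $\Omega$ has constant corank $d$ contributes $\LL^d[T]$. If $[T]$ is Tate, and the corank is two on $T'\subset T$ and zero elsewhere, the contribution is $\equiv(\LL^2-1)[T']$. Symmetric matrices of given size and rank have Tate class. This follows by induction on the size, fibring the degenerate ones over the Grassmannian of their kernels.

\begin{lemma}\label{J2}
$[J_2]\equiv\LL(\LL-1)(\LL^2-1)(\LL\gamma_++\gamma_-)$.
\end{lemma}
\begin{proof}
Let $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Write $P_i=t_i\epsilon$ and $\zeta=\epsilon^{-1}S\in\mathfrak{sl}_2$. Then
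\[\Omega=(\epsilon\otimes\omega)(\zeta\otimes1+1\otimes\xi_t).\]
If $t=0$ the corank depends only on the rank of $S$. If $t\neq0$ and $\zeta$ is nilpotent, the corank depends only on $[t]\in\PP^1$ and on whether $\zeta=0$, and it vanishes for all but finitely many $[t]$. Both contributions are Tate.

Otherwise $t\neq0$ and $\zeta$ has eigenvalues $\pm z\neq0$. The corank is two if $(z:t)\in\Gamma$ and zero if not. The locus of corank two is a $\C^*$-bundle over
\[\Big((\Gamma\smallsetminus\{z=0\})\times(\PP^1\times\PP^1\smallsetminus\Delta)\Big)\big/(\Z/2).\]
Here the second factor records the eigenlines for $z$ and $-z$, and the involution changes the sign of $z$ and swaps the lines. The compactly supported cohomology of the second factor consists of an invariant $\QQ(-2)$ in degree four and an anti-invariant $\QQ(-1)$ in degree two. So the quotient has class $\equiv\LL^2\gamma_++\LL\gamma_-$, and the lemma follows.
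\end{proof}

\begin{lemma}\label{J3}
$[J_3]\equiv\qn3(\LL^8+\LL^3-\LL^2)[J_2]+(\LL^2-1)[\GL_3](\eta+\gamma_-)$.
\end{lemma}
\begin{proof}
Write $S=\left(\begin{smallmatrix}S'&c\\c^T&z\end{smallmatrix}\right)$, with $S'=(s_{ij})$ of size two. If $P_1=P_2=0$ the corank depends only on the rank of $S$, and the contribution is Tate. Two cases remain.

\smallskip
\emph{Case 1: $P_1$ and $P_2$ span a line.} This part of $J_3$ is Zariski locally trivial over the $\PP^2$ of such lines, by $\GL_3$-equivariance. In one fibre we have $P_i=t_i\left(\begin{smallmatrix}\epsilon&0\\0&0\end{smallmatrix}\right)$ with $t\neq0$.
\begin{itemize}
\item If $z\neq0$, the Schur complement of the block $z\omega$ is $(S'-cc^T/z)\otimes\omega+\epsilon\otimes Q_t$. The contribution is $\equiv\LL^2(\LL-1)[J_2]$.
\item If $z=0$ and $c=0$, the entry $u_3$ is free. The contribution is $\equiv\LL^8[J_2]$.
\item If $z=0$ and $c\neq0$, let $y\in\C^2$ span the kernel of $c^T$. The last block row of $\Omega u=0$ says that $(u_1,u_2)=y\otimes w$ for some $w\in V$. The other two determine $u_3$, and they are solvable if and only if $(y^TS'y)\,w=0$. So the corank is eight on the hyperplane $y^TS'y=0$ and zero elsewhere. The contribution is Tate.
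\end{itemize}
This gives the first term of the formula.

\smallskip
\emph{Case 2: $P_1$ and $P_2$ are independent.} Such pairs form one $\SL_3$-orbit, with unipotent stabiliser and class $(\LL^3-1)(\LL^3-\LL)$. So this part of $J_3$ is Zariski locally trivial over the orbit. In one fibre we have
\[\Omega=\begin{pmatrix}s_{11}\omega&s_{12}\omega&c_1\omega+Q_1\\ s_{12}\omega&s_{22}\omega&c_2\omega+Q_2\\ c_1\omega-Q_1&c_2\omega-Q_2&z\omega\end{pmatrix}.\]
\begin{itemize}
\item If $S'$ is invertible, put $g=S'^{-1}$. The Schur complement of $S'\otimes\omega$ is
\[z\omega-\sum_{i,j}g_{ij}(c_i\omega-Q_i)\,\omega^{-1}(c_j\omega+Q_j)=M(z-c^Tgc,\,g).\]
By Lemma \ref{gen2}(3), the corank is two on a locus of class $\LL^2(\LL-1)[\Sigma\smallsetminus\Sigma_0]$, and zero elsewhere.
\item If $S'$ has rank one, let $t$ span its kernel and put $\Theta=(t^Tc)\,\omega+Q_t$. Take $t$ as second basis vector of $\C^2$ and eliminate the first block, which is invertible. This leaves $\left(\begin{smallmatrix}0&\Theta\\-\Theta^T&*\end{smallmatrix}\right)$, which is degenerate exactly when $\Theta$ is. Its corank is even, and at most two by Lemma \ref{gen2}(1). The map $(S',c,z)\mapsto(t^Tc:t)$ is a Zariski locally trivial fibration over $\PP^2\smallsetminus\{(1:0:0)\}\supset\Gamma$, with fibre $\C^*\times\C^2$. So the corank is two on a locus of class $\LL^2(\LL-1)[\Gamma]$, and zero elsewhere.
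\item If $S'=0$, the corank is always eight, because $c_1\omega+Q_1$ and $c_2\omega+Q_2$ have no common kernel. The contribution is Tate.
\end{itemize}
By \eqref{curves} the fibre has class $\equiv(\LL^2-1)\LL^2(\LL-1)(\eta+\gamma_-)$. Multiplying by the class of the orbit gives the second term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class2}]
The matrices of row rank one in $Z_k$ fibre over a smooth quadric in $\PP^{15}$, with fibre $\C^k\smallsetminus0$. So they have Tate class. A matrix of row rank two in $Z_3$ lies in $A\otimes B'\otimes V$ for a unique plane $B'\subset B$, and on this subspace the equations are those of $Z_2$. Hence
\[[\GL_3][Y]\equiv[Z_3]-\qn3[Z_2].\]
By \eqref{ZJ} and Lemma \ref{J3}, the right hand side is congruent to
\[\LL^{12}(\LL^2-1)[\GL_3](\eta+\gamma_-)+(\LL^{20}+\LL^{15}-\LL^{14}-\LL^{11})\qn3[J_2].\]
Using Lemma \ref{J2} and cancelling $[\GL_3]$, we find
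\[[Y]\equiv\LL^{12}(\LL^2-1)(\eta+\gamma_-)+(\LL^9\qn9+\LL^{12})(\LL\gamma_++\gamma_-).\]
Lemmas \ref{unstable} and \ref{Y1} now give
\begin{align*}
\LL(\LL^2-1)[X]\equiv\LL^{12}(\LL^2-1)\eta&+\LL^9\big(\LL\qn9+\LL^4-\qn2\qn5\big)\gamma_+\\
&+\LL^9\big(\qn9+\LL^5-\qn2\qn5\big)\gamma_- .
\end{align*}
The last two brackets equal $(\LL^6-1)\qn4$ and $\LL(\LL^4-1)\qn4$. Cancelling $\LL(\LL^2-1)$ ends the proof.
\end{proof}

Propositions \ref{fano2} and \ref{class2} complete the proof of Theorem \ref{main}. In terms of Hodge numbers they read as follows.

\begin{corollary}\label{hodge2}
$X$ is a prime strict FK3 of dimension 24 and index 4. Its only non-zero Hodge numbers $h^{p,q}$ with $p<q$ are $h^{11,13}=1$ and
\[\begin{array}{c|cccccccc}
p&8&9&10&11&12&13&14&15\\ \hline
h^{p,p+1}&9&21&30&42&42&30&21&9
\end{array}\]
\end{corollary}

Poincar\'e duality for $X$ was not used in either computation. So the symmetry of this table, like that of $P_6$, is an independent check.

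\subsection{C1--C6: index $n/2-1$ in every even dimension}
Fix $r\geq3$ and $e\in\{0,1,2\}$. Choose integers $a_1\geq\dots\geq a_r\geq0$ with sum $3-e$. There are $3+2+1=6$ choices of $(e,a)$. Let $W$ have dimension $r+3+e$ and put $W'=\bigoplus_i\Sym^{a_i}W$. On $\PP(W)\times\PP(W')$ consider the globally generated homogeneous bundle
\begin{equation}\label{cayleybundle}
\mathcal G=\of(2,0)^{\oplus e}\oplus\bigoplus_{a_i>0}\Big(\big((\Sym^{a_i}W\otimes\of)/\of(-a_i)\big)\boxtimes\of(1)\Big)\oplus\of(1,1).
\end{equation}
Let $X$ be the zero locus of a general section.

\begin{proof}[Proof of Theorem \ref{series}]
The first summand cuts out a smooth intersection $T\subset\PP(W)$ of $e$ quadrics, of dimension $r+2$. Its cohomology has level at most one (see \cite{Reid} for $e=2$). The bundle $E=\bigoplus_i\of_T(1+a_i)$ satisfies $c_1(E)=-K_T$.

A general section of the middle summand is a surjection $W'\to\bigoplus_{a_i>0}\Sym^{a_i}W$, which we may take to be the projection. Over $T$ it vanishes on the bundle of lines in $\bigoplus_i\of(-a_i)\subset W'\otimes\of$. This is $\PP_T(E^\vee)$, and $L=\of(1,1)$ restricts to its tautological ample bundle. The map $W^\vee\otimes W'^\vee\to H^0(T,E)$ is onto. So $X\subset\PP_T(E^\vee)$ is the divisor given by a general section of $E$, as in \cite[\S3.1]{KKLL}. The zero locus of this section in $T$ is a complete intersection K3 surface $S$.

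We have $\dim X=2r$ and $-K_X=(r-1)L$. The class $L$ is primitive, since it has degree one on a line in a fibre of $X\to T$. The Lefschetz theorem gives $\rho_X=2$. The fibres of $X\to T$ are $\PP^{r-1}$ over $S$ and $\PP^{r-2}$ elsewhere, so
\[[X]=\qn{r-1}[T]+\LL^{r-1}[S].\]
Hence $X$ is a strict FK3, with its only K3 structure in degree $2r$.

It remains to distinguish the families. The number $\chi(X,L)=h^0(T,E)-1$ is a deformation invariant. Put $w=r+3\geq6$ and $b_d=\binom{w+d-1}{d}$. The Hilbert series of $T$ is $(1+x)^e/(1-x)^w$. For
\[(e;a)=(0;3),\ (1;2),\ (0;2,1),\ (0;1,1,1),\ (1;1,1),\ (2;1)\]
the values of $h^0(T,E)-rw$ are, in this order,
\[b_4-w>b_3+b_2-4>b_3+b_2-2w>3b_2-3w>2b_2+w-5>b_2+3w-7.\qedhere\]
\end{proof}

\section*{Appendix: an infinite series of Calabi--Yau type}
A Hodge structure is of \emph{$k$-CY type} if it has level $k$ and its extreme Hodge numbers equal one. Prime Fano varieties with several such structures appear in \cite{FM,BFM}. The construction of K1 gives another series.

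Let $m\geq5$. By Lemma \ref{gen1}, $X_{\mF}\subset N_m$ is a prime Fano variety of dimension $6m-14$ and index $m-1$. The linear section $C\subset\Gr(2,m)$ has trivial canonical bundle, and by the Lefschetz theorem its cohomology is of Tate type outside degree $m-4$. Proposition \ref{class1} then shows that the $m-1$ groups
\[H^{5m-12+2i}(X_{\mF}),\qquad 0\leq i\leq m-2,\]
are of $(m-4)$-CY type, and that all the other groups are of Tate type. In particular K1 is the only member of the series which is of K3 type.

\end{document}
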